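\documentclass[pra, aps, twocolumn, floatfix]{revtex4-1}
\usepackage{amsmath, amssymb, times}
\newcommand{\sB}{\mathsf{B}} \newcommand{\sH}{\mathsf{H}} \newcommand{\sD}{\mathsf{D}}
\newcommand{\sT}{\mathsf{T}} \newcommand{\sR}{\mathsf{R}}

\begin{document}
\title{Complete classification of the gapless superfluid states of a Fermi gas with crossed Zeeman fields and equal Rashba-Dresselhaus spin-orbit coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain in closed form the zero-energy surfaces of a three-dimensional Fermi superfluid with equal Rashba-Dresselhaus (ERD) spin-orbit coupling (SOC), for arbitrary Zeeman fields and Cooper-pair momentum $\mathbf{Q}$. For $\mathbf{Q}$ along the SOC axis, we prove that the mean-field spectrum has exactly 27 generic nodal types, nine of which occur at $\mathbf{Q}=\mathbf{0}$. We give algebraic equations for their boundaries, and calculate the jump of the density of states when a nodal ring turns into a pair of tori. We also prove that, when the SOC and both Zeeman fields are nonzero, the zero-temperature thermodynamic potential has a strictly negative slope at $\mathbf{Q}=\mathbf{0}$ for every chemical potential and nonzero pairing amplitude. The BCS-like uniform superfluid is therefore unstable throughout the BCS-BEC evolution, including its gapless regime.
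\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Raman dressing has brought ERD coupling to atomic Bose and Fermi gases~\cite{exp}. The same lasers produce an out-of-plane Zeeman field $h_O$ through their coupling strength and an in-plane field $h_I$ through their detuning. In these fields an $s$-wave superfluid may have rings of zero-energy excitations~\cite{seo1}, or entire surfaces of them, which are now called Bogoliubov Fermi surfaces~\cite{abt}.

Iskin and Suba\c{s}\i{} proposed to distinguish the superfluid phases by the topology of these zeros~\cite{is}. They solved the limits in which the SOC or one Zeeman field vanishes, and treated the generic BCS-like and Fulde-Ferrell-Larkin-Ovchinnikov (FFLO)-like states numerically. Other numerical studies found several nodal FFLO-like phases in two~\cite{wu1,wu2} and three~\cite{liu,xu} dimensions. In particular, Xu, Zhang and Zhang found that a ring can develop into two touching tori, and identified its invariants~\cite{xu}. The positions of the rings are known analytically~\cite{seo2,xu}, as are the $\mathbf{Q}=\mathbf{0}$ determinant and its threshold for extended zeros~\cite{seo2,wire}. To our knowledge, the full list of possibilities has not been determined.

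A related question is whether pairing at $\mathbf{Q}=\mathbf{0}$ survives anywhere when both fields are present. Two-body~\cite{twobody} and numerical mean-field~\cite{is,wu1,liu} calculations favor a finite momentum, as does the Gor'kov theory of the equivalent conical magnetic superconductor~\cite{meng}. In two dimensions, the term of the thermodynamic potential linear in $\mathbf{Q}$ was evaluated numerically and found to be typically nonzero~\cite{wu2}. We know of no proof for arbitrary parameters. The difficulty is that the quasiparticles inside the zero-energy surfaces carry a current, which could cancel the one induced by the SOC.

Here we settle both questions within mean-field theory. We show that this cancellation never occurs in three dimensions at zero temperature. We then solve for the zeros at finite $\mathbf{Q}$ and derive Table~\ref{tab:types}. Every generic state with $\mathbf{Q}$ along the SOC axis belongs to this table, and every entry is realized by the mean-field Hamiltonian.

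\begin{table}[htb]
\caption{\label{tab:types}
The 27 nodal types. $\sR$ is a bare ring in the $k_x=0$ plane. Each other symbol is a pocket in $k_x>0$, accompanied by its mirror image: a ball $\sB$, a solid torus $\sT$, or a spherical shell whose cavity is empty ($\sH$) or doubly occupied ($\sD$). Subscripts count the rings along which a pocket touches its image. A torus always has one. Stars mark the types that occur at $\mathbf{Q}=\mathbf{0}$.}
\begin{ruledtabular}
\begin{tabular}{cl}
Rings & Types \\ \hline
0 & gapped$^*$, $\sB_0^*$, $\sB_0\sB_0$, $\sH_0^*$, $\sD_0$ \\[3pt]
1 & $\sR^*$, $\sR\sB_0$, $\sR\sB_0\sB_0$, $\sT$, $\sT\sB_0$, $\sT\sB_0\sB_0$, \\
  & $\sB_1^*$, $\sB_1\sB_0^*$, $\sH_1^*$, $\sD_1$ \\[3pt]
2 & $\sR\sR^*$, $\sR\sR\sB_0$, $\sR\sR\sB_0\sB_0$, $\sR\sB_1$, $\sR\sB_1\sB_0$, \\
  & $\sT\sB_1$, $\sT\sB_1\sB_0$, $\sB_2$, $\sB_2\sB_0$, $\sB_1\sB_1^*$, $\sH_2$, $\sD_2$
\end{tabular}
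\end{ruledtabular}
\end{table}

Section~\ref{sec:mft} sets up the model. The BCS-like states and their instability are treated in Sec.~\ref{sec:bcs}, and the FFLO-like states and the classification in Sec.~\ref{sec:fflo}. Section~\ref{sec:conc} collects the results and their limitations.

\section{Mean-Field Theory}
\label{sec:mft}
We use the model of Ref.~\cite{is}, with $\hbar=1$. The single-particle Hamiltonian is $k^2/(2M)-\mu-(\alpha k_x+h_I)\sigma_y-h_O\sigma_z$, and the order parameter is $\Delta e^{i\mathbf{Q}\cdot\mathbf{R}}$. We take $\{\alpha,h_O,\Delta\}>0$ and define
\begin{gather*}
\xi=\frac{k^2}{2M}-\tilde\mu,\quad \tilde\mu=\mu-\frac{Q^2}{8M},\quad \eta=\frac{\mathbf{k}\cdot\mathbf{Q}}{2M},\\
\gamma=\alpha k_x,\quad h=h_I+\frac{\alpha Q_x}{2},\quad \kappa=2M\alpha^2 .
\end{gather*}
We rotate the spin so that $\sigma_3=-\sigma_y$ and $\sigma_1=-\sigma_z$, and let the Pauli matrices $\tau_i$ act on particles and time-reversed holes. The Bogoliubov-de Gennes matrix is then
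\begin{equation}
\label{eqn:D}
D=\eta+\xi\tau_3+\gamma\sigma_3\tau_3+h\sigma_3+h_O\sigma_1+\Delta\tau_1 .
\end{equation}
Its eigenvalues are $E_1\ge E_2\ge E_3\ge E_4$. Conjugation by $\sigma_2\tau_2$ shows that $\mathbf{k}\to-\mathbf{k}$ reverses the spectrum. If $D_\pm$ are the $2\times2$ blocks with $\tau_3=\pm1$, then $F\equiv\det D=\det(D_+D_--\Delta^2)$, which gives
\begin{align}
\label{eqn:F}
F={}&(\xi^2-\xi_0^2+\eta^2-\gamma^2)^2+4\Delta^2(\gamma^2-\eta^2)\nonumber\\
&-4(\xi\eta-h\gamma)^2,
\end{align}
where $\xi_0^2=h^2+h_O^2-\Delta^2$.

At zero temperature, for volume $V$ and contact coupling $g$, the thermodynamic potential is
\begin{equation}
\Omega=\frac{\Delta^2}{g}+\sum_\mathbf{k}\Big(\xi-\frac{\mathcal{E}}{2}\Big),\qquad
\mathcal{E}=\frac12\sum_\lambda|E_\lambda| .
\end{equation}
The usual renormalization of $g$ is independent of $\mathbf{Q}$. The particle number is $N=-\partial\Omega/\partial\mu$, and the in-plane polarization is given by $NP_I=\frac12\sum_\mathbf{k}\partial_h\mathcal{E}$. Let $\nu(\mathbf{k})$ be the number of negative eigenvalues minus two, which is the index used in Ref.~\cite{xu}. Since $\partial_\eta\mathcal{E}=-\nu$, differentiating through $\xi$, $\eta$ and $h$ yields
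\begin{equation}
\label{eqn:Q}
4M\frac{\partial\Omega}{\partial\mathbf{Q}}=N\mathbf{Q}+\sum_\mathbf{k}\nu\,\mathbf{k}-2M\alpha NP_I\,\hat{\mathbf{x}} .
\end{equation}
This must vanish in equilibrium, which is the familiar condition of zero total current~\cite{dimitrova}.

Unless stated otherwise we take $\mathbf{Q}=Q_x\hat{\mathbf{x}}$, as in Ref.~\cite{is}. In the plane $k_x=0$ we then have $F=(\xi^2-\xi_0^2)^2$. For real $\xi_0$ there is thus a \emph{ring} of zeros at each of $\xi=\pm\xi_0$ that exceeds $-\tilde\mu$~\cite{xu}. A \emph{pocket} is a connected component of the region where $k_x>0$ and $F<0$, i.e. $|\nu|=1$. A ring is \emph{bare} if it touches no pocket. The \emph{nodal type} lists the bare rings and the pockets. For each pocket it records the topology, the number of rings touched, and whether a cavity has $\nu=0$ or $|\nu|=2$.

\section{BCS-like uniform superfluid phases}
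\label{sec:bcs}
In this section $\mathbf{Q}=\mathbf{0}$ and $h=h_I>0$. We first locate the zeros and then use them to evaluate Eq.~(\ref{eqn:Q}).

\subsection{Excitation Spectrum}
\label{sec:es}
Setting $\eta=-E$ in Eq.~(\ref{eqn:F}) gives the characteristic polynomial~\cite{seo2}
\begin{align}
\label{eqn:chi}
\chi(E)&=E^4-2aE^2-8\xi\gamma hE+F_0,\\
F_0&=(\xi^2-\xi_0^2-\gamma^2)^2-4\gamma^2(h^2-\Delta^2),\nonumber
\end{align}
with $a=\xi^2+\gamma^2+h^2+h_O^2+\Delta^2$. For $h<\Delta$ there are no pockets, and the type is gapped, $\sR$ or $\sR\sR$. For $h>\Delta$ we set $W=\sqrt{h^2-\Delta^2}$ and find
\begin{equation}
\label{eqn:F0}
F_0=(\xi^2-b_+^2)(\xi^2-b_-^2),\quad b_\pm=\sqrt{(\gamma\pm W)^2+h_O^2}.
\end{equation}
The zeros are thus the Fermi surface of the noninteracting gas with in-plane field $W$, together with its mirror image. The pockets are $b_-<|\xi|<b_+$.

For strong SOC, the lower band of that gas has two deep wells separated by a barrier near $-h_O$, and the upper band starts near $h_O$. Raising $\mu$ through the two well bottoms, $-\xi_0$, the barrier, the upper-band bottom and $\xi_0$ produces $\sB_0$, $\sH_0$, $\sH_1$, $\sB_1$, $\sB_1\sB_0$ and $\sB_1\sB_1$ in turn. We show in Sec.~\ref{sec:class} that nothing else occurs. The phases with two and four spheres in Ref.~\cite{is} correspond to $\sB_0$ and $\sH_0$, and those with two and four concave spheroids to $\sB_1$ and $\sB_1\sB_1$.

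For later use, let $\xi,\gamma>0$ and define $z_j=(E_1+E_{j+1})/2$ for $j=1,2,3$. Since $D$ is traceless, $z_1\ge z_2\ge|z_3|$ and
\begin{equation*}
E_{1,2}=z_1\pm(z_2+z_3),\qquad E_{3,4}=-z_1\pm(z_2-z_3).
\end{equation*}
Comparison with Eq.~(\ref{eqn:chi}) gives
\begin{gather}
\label{eqn:z}
z_1z_2z_3=\xi\gamma h,\qquad z_1^2+z_2^2+z_3^2=a,\\
\label{eqn:z2}
\sum_{i<j}z_i^2z_j^2=\xi^2\gamma^2+\gamma^2h^2+(\xi^2+\Delta^2)(h^2+h_O^2).
\end{gather}
Hence $z_3>0$ and $E_3<0$. Inside a pocket, $z_1<z_2+z_3$, $\nu=1$ and $\mathcal{E}=E_1$. Outside, $z_1\ge z_2+z_3$, $\nu=0$ and $\mathcal{E}=E_1+E_2$. Changing the sign of $\xi$ or $\gamma$ reverses the spectrum, so $\mathcal{E}$ is even and $\nu$ is odd in each of them.

\subsection{Ground-state Instability}
\label{sec:inst}
We now prove that
\begin{equation}
\label{eqn:main}
\left.\frac{\partial\Omega}{\partial Q_x}\right|_{\mathbf{Q}=\mathbf{0}}<0
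\quad\text{for all }\mu\text{ and all }\alpha,h_O,h_I,\Delta>0 .
\end{equation}
The gap and number equations are not used, so the result holds for every scattering length, at fixed fields or at fixed polarizations.

\subsubsection{Reduction to a single kernel}
For a summand even in $k_x$, $\sum_\mathbf{k}$ equals $VM/(2\pi^2\alpha)$ times an integral over $\gamma>0$ and $\xi>\gamma^2/\kappa-\mu$. On this domain, Eq.~(\ref{eqn:Q}) becomes
\begin{equation}
\label{eqn:slope}
\frac{\partial\Omega}{\partial Q_x}=-\frac{VM}{8\pi^2}\iint d\gamma\,d\xi\Big(\partial_h\mathcal{E}-\frac{2\gamma}{\kappa}\nu\Big).
\end{equation}
Let $G(\xi,\gamma)=\int_\xi^\infty\nu\,d\xi'$. It vanishes for $h\le\Delta$, and otherwise
\begin{equation*}
G=\max(b_+-|\xi|,0)-\max(b_--|\xi|,0).
\end{equation*}
The function $\int_{\gamma^2/\kappa-\mu}^\infty G\,d\xi$ vanishes at $\gamma=0$ and at large $\gamma$, so its derivative integrates to zero. This allows us to replace $2\gamma\nu/\kappa$ by $\partial_\gamma G$ in Eq.~(\ref{eqn:slope}).

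The new integrand $\partial_h\mathcal{E}-\partial_\gamma G$ is continuous in $\xi$. Indeed, on leaving a pocket through $\xi=b_\pm$, the term $\partial_h\mathcal{E}$ changes by
\begin{equation*}
\partial_hE_2=\frac{\partial_hF_0}{8\xi\gamma h}=\frac{\partial_WF_0}{8\xi\gamma W}=-\partial_\gamma b_\pm ,
\end{equation*}
and $\partial_\gamma G$ changes by the same amount. The integrand is also even in $\xi$ and vanishes as $\xi\to\infty$, while $\partial_\gamma G$ is piecewise constant in $\xi$. It therefore equals $-\int_{|\xi|}^\infty K\,d\xi'$, where $K=\partial_\xi\partial_h\mathcal{E}$ is evaluated away from the pocket edges. We obtain
\begin{equation}
\label{eqn:slope2}
\frac{\partial\Omega}{\partial Q_x}=\frac{VM}{8\pi^2}\int_{-\mu}^\infty\! d\xi\int_{|\xi|}^\infty\! d\xi'\int_0^{\sqrt{\kappa(\xi+\mu)}}\!\! d\gamma\,K(\xi',\gamma).
\end{equation}
The order of integration may be exchanged because the positive part of $K$ is integrable, by Eq.~(\ref{eqn:plus}) below. It is thus enough to show that
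\begin{equation}
\label{eqn:key}
\int_0^{\gamma_1}K(\xi,\gamma)\,d\gamma<0
\end{equation}
for all $\gamma_1>0$ and all positive $\xi\ne\xi_0$.

\subsubsection{Closed form of the kernel}
Label the diagonal entries of $D$ by the signs of $(\sigma_3,\tau_3)$. In terms of derivatives with respect to these entries,
$\partial_\xi\partial_h-\partial_\gamma\partial_\eta=4(\partial_{+-}\partial_{-+}-\partial_{++}\partial_{--})$.
We also have $\partial_i\partial_j\ln F=-[(D^{-1})_{ij}]^2$, and the cofactors give
\begin{align*}
(D^{-1})_{++,--}&=2h_O\Delta(\eta-\gamma)/F,\\
(D^{-1})_{+-,-+}&=2h_O\Delta(\eta+\gamma)/F.
\end{align*}
Therefore
\begin{equation}
\label{eqn:id}
(\partial_\xi\partial_h-\partial_\gamma\partial_\eta)\ln F=-64h_O^2\Delta^2\gamma\eta/F^2 .
\end{equation}
For a simple eigenvalue, $\partial_\xi\partial_hE_\lambda$ is minus the residue of $\partial_\xi\partial_h\ln\chi$ at $E_\lambda$. With $\eta=-E$, the second term on the left of Eq.~(\ref{eqn:id}) is a total derivative and has no residue. Thus
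\begin{equation*}
\partial_\xi\partial_hE_\lambda=-64h_O^2\Delta^2\gamma\,\mathrm{Res}_{E_\lambda}(E/\chi^2).
\end{equation*}
Inside a pocket only $E_1$ contributes, and
\begin{equation}
\label{eqn:Kin}
K_{\rm in}=h_O^2\Delta^2\gamma f,\qquad f=\frac{1}{\Pi^2}\Big(2+\sum_{\rm cyc}\frac{z_1}{z_2+z_3}\Big),
\end{equation}
where $\Pi=(z_1+z_2)(z_2+z_3)(z_3+z_1)$. With $s=z_2+z_3$, $v=z_2z_3$ and $q=z_1^2+sz_1+v$, this can be written as
\begin{equation*}
f=-\frac{\partial}{\partial z_1}\Big(\frac{z_1+s}{2s^2q^2}+\frac{1}{2s^3q}\Big).
\end{equation*}
The contribution of $E_2$ follows from $s\to-s$. The two add up to $\partial_{z_1}[2z_1v/(z_1^2u+v^2)^2]$, where $u=z_1^2-z_2^2-z_3^2$. Outside the pockets, therefore,
\begin{equation}
\label{eqn:Kout}
K_{\rm out}=-2h_O^2\Delta^2\gamma v\,\frac{4z_1^4+3z_1^2u-v^2}{(z_1^2u+v^2)^3}.
\end{equation}

\subsubsection{The case without pockets}
Outside the pockets $z_1\ge z_2+z_3$, so $u\ge2v$ and $z_1^2\ge4v$. The ratio $\delta=v^2/(z_1^2u)$ then obeys $\delta\le1/8$ and $u/z_1^2\ge4\delta$. The numerator of the fraction in Eq.~(\ref{eqn:Kout}) is
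\begin{equation*}
z_1^4[4+(3-\delta)u/z_1^2]\ge4z_1^4(1+\delta)^2,
\end{equation*}
and its denominator is $z_1^6u^3(1+\delta)^3$. Using $F_0=u^2-4v^2$ and $z_1v=\xi\gamma h$, we find
\begin{equation}
\label{eqn:Kbound}
-K_{\rm out}\ge\frac{64}{9}\,\frac{h_O^2\Delta^2\,\xi h\gamma^2}{(z_1^2F_0+4\xi^2h^2\gamma^2)^{3/2}}>0 .
\end{equation}
This proves Eq.~(\ref{eqn:key}) when $h\le\Delta$ or $\xi\le h_O$, since no pocket is then crossed.

\subsubsection{The generic case}
Now let $h>\Delta$ and $\xi>h_O$, and set $U=\sqrt{\xi^2-h_O^2}$. Then $F_0=(\gamma^2-\gamma_-^2)(\gamma^2-\gamma_+^2)$ with $\gamma_\pm=|U\pm W|$, and $\gamma_->0$ because $\xi\ne\xi_0$. The kernel is positive only for $\gamma_-<\gamma<\gamma_+$. We show that the range $0<\gamma<\gamma_-$ always outweighs this interval.

Inside the pocket the $z_j$ are the sides of a triangle. Each denominator in the cyclic sum of Eq.~(\ref{eqn:Kin}) exceeds half the perimeter, so the sum is below 2. Let $e_1,e_2,e_3$ be the elementary symmetric polynomials of the $z_j$. We have $e_3=\xi\gamma h$. We also have $e_1=E_1\ge\xi+\gamma+h$, since the right side is a diagonal entry of $D$. Equation~(\ref{eqn:z2}) and $e_2^2=\sum_{i<j}z_i^2z_j^2+2e_1e_3$ then imply $e_2\ge\xi\gamma+\gamma h+h\xi$. Consequently
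\begin{equation*}
\Pi=e_1e_2-e_3\ge(\xi+h)(\xi+\gamma)(\gamma+h).
\end{equation*}
Since $(\xi+\gamma)^2(\gamma+h)^2\ge4\gamma(\xi+h)(\gamma^2+\xi h)$, we get
\begin{equation*}
K_{\rm in}\le\frac{h_O^2\Delta^2}{(\xi+h)^3(\gamma^2+\xi h)} .
\end{equation*}
This bound decreases with $\gamma$, and the interval has length $2\min(U,W)\le2\min(\xi,h)$. With $r^2=\min(\xi,h)/\max(\xi,h)$, it follows that
\begin{align}
\int_{\gamma_-}^{\gamma_+}K_{\rm in}\,d\gamma&\le\frac{h_O^2\Delta^2}{(\xi+h)^4}\,\frac{1+r^2}{r}\arctan 2r\nonumber\\
\label{eqn:plus}
&\le\frac94\,\frac{h_O^2\Delta^2}{(\xi+h)^4}.
\end{align}
For the last step, note that $9r/[4(1+r^2)]-\arctan2r$ vanishes at $r=0$ and is positive at $r=1$. Its derivative has the sign of $1+11r^2-44r^4$, so it first rises and then falls, and it is nonnegative on $[0,1]$.

For $0<\gamma<\gamma_-$ we need an upper bound on $z_1$. The sum $2z_1$ of the two largest eigenvalues is convex in $\gamma$, and it is even because $D$ is traceless. It is therefore largest at $\gamma_-$. At that point $z_1=z_2+z_3$ and $a=2(\xi^2+h^2-UW)$, and Eq.~(\ref{eqn:z}) gives $z_1^2\le2a/3$. Hence
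\begin{align*}
z_1^2\gamma_+^2&\le\tfrac43(\xi^2+h^2-UW)(\xi^2+h^2+2UW)\\
&\le\tfrac32(\xi^2+h^2)^2\equiv B^2,
\end{align*}
where we maximized over $UW$. Thus $z_1^2F_0\le B^2(\gamma_-^2-\gamma^2)$. We insert this in Eq.~(\ref{eqn:Kbound}), set $A=2\xi h$ and $\gamma=\gamma_-t$, and use $t^2\ge t^3$ together with
\begin{equation*}
\int_0^1\frac{t^3\,dt}{[B^2(1-t^2)+A^2t^2]^{3/2}}=\frac{1}{A(A+B)^2}.
\end{equation*}
Since $A+B\le\sqrt{3/2}\,(\xi+h)^2$, the result is
\begin{equation}
\label{eqn:minus}
-\int_0^{\gamma_-}K_{\rm out}\,d\gamma\ge\frac{64}{27}\,\frac{h_O^2\Delta^2}{(\xi+h)^4}.
\end{equation}
As $64/27>9/4$, Eqs.~(\ref{eqn:plus}) and~(\ref{eqn:minus}) prove Eq.~(\ref{eqn:key}), and with it Eq.~(\ref{eqn:main}).

Every superfluid state with $h_Oh_I\ne0$ in the $\mathbf{Q}=\mathbf{0}$ phase diagrams of Refs.~\cite{is,seo2} can therefore lower its potential by acquiring a small $Q_x$. This includes the states that pass the curvature test $\partial^2\Omega/\partial\Delta^2>0$. We turn next to finite $Q_x$.

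\section{FFLO-like nonuniform superfluid phases}
\label{sec:fflo}

\subsection{Excitation Spectrum}
Let $c=Q_x/(2M\alpha)$ and $\varepsilon=1-c^2$, so that $\eta=c\gamma$. For $|c|<1$, consider $\Lambda D\Lambda$ with $\Lambda=\exp(-\vartheta\sigma_3\tau_3/2)$ and $\tanh\vartheta=c$. This leaves $h_O$ and $\Delta$ unchanged, acts as a Lorentz boost on the pairs $(\eta,\gamma)$ and $(\xi,h)$, and removes $\eta$. It changes the eigenvalues but preserves their zeros, so the factorization found at $\mathbf{Q}=\mathbf{0}$ must persist. Boosts have been used in a related way for moving Majorana modes~\cite{karzig}.

To obtain the result for any $|c|\ne1$, we define
\begin{equation}
\label{eqn:UW}
U^2=(\xi-ch)^2-\varepsilon h_O^2,\quad W^2=(h-c\xi)^2-\varepsilon\Delta^2,
\end{equation}
which satisfy
\begin{equation}
\label{eqn:diff}
U^2-W^2=\varepsilon(\xi^2-\xi_0^2).
\end{equation}
With $y=\gamma^2$, Eq.~(\ref{eqn:F}) reads
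\begin{equation*}
\varepsilon^2F=(U^2-W^2-\varepsilon^2y)^2-4\varepsilon^2yW^2 .
\end{equation*}
This expression is symmetric in $U^2$ and $W^2$. For $y>0$ it is positive if either of them is negative, and it can be negative only on the \emph{allowed set} of $\xi$ where both are positive. There we take $U,W>0$ and have
\begin{equation}
\label{eqn:zeros}
F=\varepsilon^2(y-y_-)(y-y_+),\qquad y_\pm=\frac{(U\pm W)^2}{\varepsilon^2}.
\end{equation}
The zero-energy surfaces are thus given explicitly, with $\xi$ as a parameter, by
\begin{equation}
\label{eqn:surf}
\alpha^2k_x^2=y_\pm(\xi),\qquad \alpha^2(k_y^2+k_z^2)=\ell(\xi)-y_\pm(\xi),
\end{equation}
where $\ell(\xi)=\kappa(\xi+\tilde\mu)$. Equation~(\ref{eqn:zeros}) also holds for an arbitrary direction of $\mathbf{Q}$, with $c=\eta/\gamma$ then depending on the direction of $\mathbf{k}$.

\subsection{Classification of the Zeros}
\label{sec:class}
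Up to rotations about the $k_x$ axis, the half space $k_x>0$ is the wedge $0<y\le\ell(\xi)$, and the axis is the straight line $y=\ell$. On this line $F$ is the monic quartic
\begin{equation}
\mathcal{P}(\xi)=(\xi^2-\xi_0^2-\varepsilon\ell)^2-4\ell W^2 .
\end{equation}
We call the parameters \emph{generic} if none of the equalities
\begin{gather}
|c|=1,\qquad \xi_0=0,\qquad \tilde\mu=\pm\xi_0,\nonumber\\
\label{eqn:bound}
(h\pm c\xi_0)^2=\varepsilon\Delta^2,\qquad \mathrm{disc}\,\mathcal{P}=0
\end{gather}
holds. Here disc is the discriminant, and the conditions involving $\xi_0$ apply when it is real.

\subsubsection{Possible types}
At fixed allowed $\xi$, the part of the wedge with $F<0$ is the single interval between $y_-$ and $\min(y_+,\ell)$. Pockets therefore correspond to the maximal allowed intervals on which $y_-<\ell$. These are bounded, since $y_-$ grows as $\xi^2$, and the cross section of each pocket is a disk. Revolving the disk gives a solid torus, a ball or a shell when it meets the axis in zero, one or two segments, respectively.

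At a ring, Eq.~(\ref{eqn:diff}) gives $U^2=W^2$. The ring is bare if this value is negative. If it is positive, then $y_-=0<\ell$ and the ring touches exactly one pocket. Four restrictions now follow.

(i) \emph{There are at most two segments in total}, because $\mathcal{P}$ is negative on at most two intervals. Apart from tori, we can have no pocket, one ball, two balls or one shell.

(ii) \emph{There is at most one torus. It touches exactly one ring and excludes bare rings.} An end point with $y_-=\ell$ and $UW>0$ is adjacent to a segment, so both ends of a torus interval must be zeros of $UW$. For $|c|>1$ all $\xi$ are allowed, and for $c=0$ the allowed set has no bounded component. For $0<|c|<1$, $U^2$ and $W^2$ are negative on the intervals
\begin{equation}
\label{eqn:int}
|\xi-ch|<\sqrt\varepsilon\,h_O,\qquad |\xi-h/c|<\sqrt\varepsilon\,\Delta/|c| ,
\end{equation}
respectively. The allowed set then consists of two rays and, if these intervals are disjoint, a middle interval. Only the latter can carry a torus. Since $U^2-W^2$ has opposite signs at its ends, it contains exactly one of $\pm\xi_0$. A bare ring, by contrast, requires the two intervals to overlap.

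(iii) \emph{A shell excludes tori and bare rings.} For a shell, $y_+/\ell$ must be nonmonotonic on a component of the allowed set. Suppose that a torus or a bare ring is present. We may take $0<|c|<1$, since at $c=0$ a bare ring leaves no allowed $\xi$. The middle interval is then either occupied by the torus or absent. On the left ray $y_+$ decreases and $\ell$ increases. For the right ray, note that the larger roots of both $U^2$ and $W^2$ are at least $-\tilde\mu$, because they lie at or beyond the bare ring or the lower end of the torus interval. Hence $U^2/\ell$ and $W^2/\ell$ increase on that ray, and so does $y_+/\ell$. No shell is possible.

(iv) \emph{A cavity has $\nu=0$ for $|c|<1$ and $|\nu|=2$ for $|c|>1$.} A cavity lies in $y>y_+$, where $F>0$, and $|\nu|=2$ means that $D$ is definite. For $|c|<1$ this is impossible, since $1-c\sigma_3\tau_3$ is positive and $\mathrm{tr}[(1-c\sigma_3\tau_3)D]=0$. For $|c|>1$ the region $y>y_+$ of the $(\xi,y)$ plane is connected, and $D\simeq\gamma(c+\sigma_3\tau_3)$ is definite at large $\gamma$.

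We can now count, using the fact that there are at most two rings. Without bare rings or tori, we have the gapped type, three types with one ball, four with two balls and six with a shell. There are five types with one bare ring, five with a torus and three with two bare rings. These are the 27 entries of Table~\ref{tab:types}.

At $c=0$ and $h>\Delta$, there are no bare rings, and $y_-=U^2+W^2-2WU$ is convex on each ray $|\xi|>h_O$. Each ray thus carries at most one pocket and one ring. A pocket on the left ray requires $\mu>h_O$, which forces a pocket with a ring on the right ray. Only the types found in Sec.~\ref{sec:es} remain.

\subsubsection{Realization of every type}
The quantities $c,h,h_O,\Delta,\tilde\mu$ and $\kappa$ are independent parameters of the Hamiltonian. The sign of $h_I$ is immaterial, since $(c,h)\to(-c,-h)$ reverses it and preserves $F$.

Take $c\ne0$ and let $\kappa$ be large with the other five fixed. Two roots of $\mathcal{P}$ are then $\xi\simeq\kappa(1\pm c)^2$, and they bound a segment. The other two approach $-\tilde\mu$, and they bound a segment precisely when $-\tilde\mu$ is allowed. Between the two pairs, $\ell>y_+$ on the allowed set. Each component of the allowed part of $(-\tilde\mu,\infty)$ therefore gives one pocket. It has one segment if the component is unbounded, and one more if the component starts at $-\tilde\mu$. Table~\ref{tab:ex} applies this rule and exhibits 23 types.

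\begin{table*}[htb]
\caption{\label{tab:ex}
Examples at large $\kappa$, in energy units where $h_O=5$. The excluded values of $\xi$ follow from Eq.~(\ref{eqn:int}).}
\begin{ruledtabular}
\begin{tabular}{ccccll}
$c$ & $h$ & $\Delta$ & $\xi_0$ & Excluded $\xi$ & Types as $\tilde\mu$ increases \\ \hline
$3/5$ & 0 & 4 & 3 & $[-16/3,16/3]$ & $\sH_0,\ \sB_0,\ \sR\sB_0,\ \sR\sR\sB_0,\ \sR\sR\sB_0\sB_0$\\
$3/5$ & 5 & 5 & 5 & $[-1,15]$ & $\sH_0,\ \sB_0,\ \sR\sB_0,\ \sR\sB_0\sB_0,\ \sR\sB_1\sB_0$\\
$-3/5$ & 5 & 5 & 5 & $[-15,1]$ & $\sH_0,\ \sH_1,\ \sB_1,\ \sR\sB_1,\ \sR\sB_1\sB_0$\\
$3/5$ & 20 & 5 & 20 & $[8,16]\cup[80/3,40]$ & $\sH_0,\ \sB_0,\ \sB_0\sB_0,\ \sB_1\sB_0,\ \sT\sB_0,\ \sT\sB_0\sB_0,\ \sT\sB_1\sB_0$\\
$-3/5$ & 20 & 5 & 20 & $[-40,-80/3]\cup[-16,-8]$ & $\sH_0,\ \sH_1,\ \sB_1,\ \sB_1\sB_0,\ \sB_1\sB_1,\ \sT\sB_1,\ \sT\sB_1\sB_0$\\
$-3/5$ & 20 & 20 & 5 & $[-60,-20/3]$ & $\sH_0,\ \sH_1,\ \sH_2,\ \sB_2,\ \sB_2\sB_0$\\
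$2$ & 5 & 5 & 5 & none & $\sD_0,\ \sD_1,\ \sD_2$
\end{tabular}
\end{ruledtabular}
\end{table*}

The gapped, $\sR$ and $\sR\sR$ types occur at $c=0$. For $\sT$ alone, take $c=3/5$, $h_O=\Delta=5$, $\tilde\mu=0$ and $h$ slightly above 10. The rays contain no ring with $\xi\ge0$, so $y_-/\xi$ has a positive lower bound on their $\xi>0$ parts, uniformly as $h\to10$. Choosing $\kappa$ below this bound removes all pockets from the rays. The middle interval shrinks to $\xi=10$ with $y_+\to0$, and so it carries a torus for $h$ close enough to 10. This completes the classification.

\subsection{Phase Boundaries}
The type can change only where one of Eqs.~(\ref{eqn:bound}) holds. Elsewhere the real roots of $U^2W^2$ are simple, so the curve $F=0$ is smooth for $y>0$. It also crosses the axis transversally, and the rings are nondegenerate critical points of $F(\xi,\gamma)$ away from the origin of $\mathbf{k}$ space. A small change of parameters then only deforms the zeros.

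In the gapped, $\sR$ and $\sR\sR$ states we have $\nu=0$, and Eq.~(\ref{eqn:Q}) reduces in equilibrium to
\begin{equation}
\label{eqn:cP}
\mathbf{Q}=2M\alpha P_I\,\hat{\mathbf{x}},\qquad\text{i.e.}\quad c=P_I .
\end{equation}
A similar relation is known for the plane-wave Bose condensate~\cite{li}. The continuous transitions out of these states can thus be expressed through the measurable polarization.

As an example, we consider the birth of the tori found in Ref.~\cite{xu}, taking $0<c<1$ and $h>0$. The intervals in Eq.~(\ref{eqn:int}) separate when $\Delta$ drops below
\begin{equation}
\label{eqn:torus}
\Delta_c=\sqrt{1-c^2}\,h-c\,h_O .
\end{equation}
At threshold they touch at $\xi_0=(h_O+c\Delta)/\sqrt\varepsilon$, where $h-c\xi_0=\sqrt\varepsilon\Delta$. If $\xi_0>-\tilde\mu$, a torus and its image grow out of this ring.

The zero-energy density of states is $\rho=\frac12\sum_{\mathbf{k},\lambda}\delta(E_\lambda)=\frac12\sum_\mathbf{k}|\partial_\eta F|\,\delta(F)$. On both branches $y_\pm$, Eq.~(\ref{eqn:zeros}) gives $|dF/d\gamma|=8\gamma UW$. Near threshold, Eq.~(\ref{eqn:F}) gives $\partial_\eta F\simeq8\gamma h_O\Delta$, and
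$U^2W^2\simeq4\varepsilon c\,h_O\Delta(\xi-\xi_a)(\xi_b-\xi)$ on the middle interval $(\xi_a,\xi_b)$. The tori therefore contribute
\begin{equation}
\label{eqn:jump}
\frac{VMh_O\Delta}{2\pi^2\alpha}\int_{\xi_a}^{\xi_b}\frac{d\xi}{UW}\to\frac{VM}{4\pi\alpha}\sqrt{\frac{h_O\Delta}{c(1-c^2)}}
\end{equation}
to $\rho$ even as their volume goes to zero. The linear coefficient $\pi^2k_B^2\rho/3$ of the quasiparticle heat capacity thus jumps at this boundary. For a continuous $\sR\to\sT$ transition, one sets $c=P_I$ in Eqs.~(\ref{eqn:torus}) and~(\ref{eqn:jump}).

\section{Conclusions}
\label{sec:conc}
We have given the zero-energy surfaces of the ERD-coupled superfluid in closed form, Eq.~(\ref{eqn:surf}). For pairing along the SOC axis they fall into exactly 27 generic types, whose boundaries lie on the algebraic surfaces~(\ref{eqn:bound}). This turns the examples identified numerically in Refs.~\cite{is,liu,xu} into an exhaustive list. We have also proved that no $\mathbf{Q}=\mathbf{0}$ superfluid is stationary when the SOC and both Zeeman fields are nonzero, whatever the interaction strength.

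These results concern mean-field states with a single plane-wave order parameter, and the instability is proved in three dimensions at zero temperature. The examples in Table~\ref{tab:ex} are spectra of the mean-field Hamiltonian and need not minimize $\Omega$. Every generic self-consistent state with $\mathbf{Q}$ along the SOC axis appears in Table~\ref{tab:types}, but we have not determined which entries are reached by global minima. Once $\Delta$, $\mu$ and $Q_x$ are known from a calculation or a measurement, the type follows from the roots of two quadratics and one quartic.

\end{document}
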